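\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Gen}{\operatorname{Gen}}
\newcommand{\cogen}{\operatorname{cogen}}
\newcommand{\Zsp}{\operatorname{Zsp}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\oT}{\overline{\mathcal{T}}}
\newcommand{\oF}{\overline{\mathcal{F}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
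\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title{Generic bricks over arbitrary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite dimensional algebra over an algebraically closed field has a generic brick if and only if it has infinitely many bricks of one dimension. This part of a conjecture of Mousavand and Paquette was known for tame algebras. We show that both conditions are equivalent to the existence of a generic $\tau^-$-rigid module, and to the existence of a generic module in the Ziegler closure of the finite dimensional bricks. The proof finds a lattice point outside the $\tau$-tilting fan whenever some non-zero endofinite module has no non-zero endomorphism of finite rank.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a finite dimensional algebra over an algebraically closed field $k$. A \emph{brick} is a module whose endomorphism ring is a division ring. A module is \emph{endofinite} if it has finite length over its endomorphism ring, and \emph{generic} if it is also indecomposable and infinite dimensional. Mousavand and Paquette conjecture that the following are equivalent: $A$ has infinitely many finite dimensional bricks, $A$ has infinitely many bricks of one dimension, and $A$ has a generic brick. See \cite{MP1} and \cite[Conjecture 5.1]{Sch}.

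For tame algebras, the equivalence of the last two conditions is due to Bautista, P\'erez and Salmer\'on \cite{BPS}. Schlegel \cite{Sch} reproved it through infinite $\tau$-tilting theory, and established the whole conjecture when the Krull-Gabriel dimension of $A$ is defined. Both proofs pass from a generic brick to finite dimensional ones by specializing a parameter. Over a wild algebra there may be no parameter to specialize, since the endomorphism ring of a generic brick can be a skew field such as the Weyl field (Example \ref{weyl}). Our main result needs no assumption on the representation type. We write $\Zsp A$ for the Ziegler spectrum.

\medskip
\noindent\textbf{Theorem A.} (Theorem \ref{main}) \emph{The following are equivalent.}
\begin{itemize}
\item[(1)] \emph{There are infinitely many non-isomorphic bricks of one finite dimension.}
\item[(2)] \emph{There is a generic brick.}
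\item[(3)] \emph{There is a generic $\tau^-$-rigid module.}
\item[(4)] \emph{The closure in $\Zsp A$ of the set of finite dimensional bricks contains a generic module.}
\item[(5)] \emph{Some element of $K_0(\proj A)$ lies outside the $\tau$-tilting fan.}
\end{itemize}
\medskip

The implication (5)$\Rightarrow$(1) is a recent theorem of Mousavand and Paquette \cite{MP2}, and (3)$\Rightarrow$(2) is due to Schlegel \cite{Sch}. Our main task is to obtain (5) from an infinite dimensional module, as in (2) or (4). An algebra for which (5) fails is called \emph{$E$-finite}.

\medskip
\noindent\textbf{Theorem B.} (Theorem \ref{endo}) \emph{Let $A$ be $E$-finite and let $M\neq0$ be endofinite. The smallest torsion class of $\Mod A$ containing $M$ is generated by a finite dimensional $\tau$-rigid module. Moreover $M$ has a non-zero endomorphism with finite dimensional image.}
\medskip

The only information about $\End_A(M)$ that enters the proof is its length function. This function cuts out a rational polyhedral cone of stability conditions. We show that the cone has a lowest chamber, by descending induction on the number of modules that are kept stable. The tools are the stability theory of two-term silting complexes \cite{AIR,BST,Yur,As2}, in the spirit of Jasso's reduction \cite{Jas}, and general presentations \cite{DF,Fei,AI}. Polyhedral cones of dimension vectors were used to study finitely generated torsion classes by Asai \cite[Section 4]{As3}.

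Condition (4) allows the Krull-Gabriel hypothesis of \cite[Theorem 5.8]{Sch}, which forces $A$ to be tame, to be imposed on a single closed set.

\medskip
\noindent\textbf{Theorem C.} (Corollary \ref{kg}) \emph{Suppose that some infinite set of finite dimensional bricks has a closure in $\Zsp A$ whose Krull-Gabriel dimension is defined. Then all conditions of Theorem A hold.}
\medskip

We do not prove that every algebra with infinitely many bricks satisfies the conditions of Theorem A. That implication is the second brick-Brauer-Thrall conjecture, and it remains open.

\section{Stability and rigid weights}

We assume that $A$ is basic, with $n$ simple modules. A \emph{weight} is an element of $K_0(\proj A)\otimes\mathbb{Q}$. Weights are evaluated on $\mod A$ by $[P](X)=\dim\Hom_A(P,X)$. Following \cite{King,BKT}, a weight $\theta$ defines
\begin{align*}
\oT_\theta&=\{X\mid \theta(Y)\geq0\text{ for all quotients }Y\text{ of }X\},\\
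\oF_\theta&=\{X\mid \theta(Y)\leq0\text{ for all submodules }Y\text{ of }X\}.
\end{align*}
Requiring strict inequalities for all non-zero $Y$ defines $\cT_\theta$ and $\cF_\theta$. Then $(\cT_\theta,\oF_\theta)$ and $(\oT_\theta,\cF_\theta)$ are torsion pairs in $\mod A$. The category $\cW_\theta=\oT_\theta\cap\oF_\theta$ is abelian, and its simple objects are the \emph{$\theta$-stable} modules. Proper submodules of a $\theta$-stable module lie in $\cF_\theta$, and proper quotients lie in $\cT_\theta$.

For a set $\cS$ of bricks, let $H_\cS$ be the space of weights vanishing on $\cS$. Let $\Omega(\cS)\subseteq H_\cS$ be the set of weights whose stable modules are exactly the members of $\cS$. For $\theta\in\Omega(\cS)$, the class $\oT_\theta$ is generated by $\cT_\theta$ and $\cS$, and
\begin{equation}\label{perp}
\cT_\theta=\oT_\theta\cap{}^\perp\cS,\qquad \cF_\theta=\oF_\theta\cap\cS^\perp .
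\end{equation}
Here $\perp$ refers to the vanishing of $\Hom_A$.

A \emph{two-term complex} $U=(P_1\to P_0)$ consists of finitely generated projectives in degrees $-1$ and $0$, and has class $[U]=[P_0]-[P_1]$. For any module $X$, the spaces $\Hom(U,X)$ and $\Hom(U,X[1])$ are the kernel and cokernel of $\Hom_A(P_0,X)\to\Hom_A(P_1,X)$. The complex is \emph{presilting} if $\Hom(U,U[1])=0$. A weight is \emph{rigid} if a positive multiple of it is the class of a two-term presilting complex $U$; we then say that $U$ \emph{represents} it. The rigid weights are the rational points of the $\tau$-tilting fan. Thus $A$ is $E$-finite exactly when all weights are rigid. In that case every element of $K_0(\proj A)$ is the class of a presilting complex, because the cones of the fan are unimodular \cite{AIR}.

\begin{prop}\label{known}\cite[Proposition 3.3]{Yur}, \cite[Proposition 3.27]{BST}
If $U$ represents $\theta$, then
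\[
\cT_\theta=\Fac H^0U,\qquad \oT_\theta=\{X\in\mod A\mid\Hom(U,X[1])=0\},
\]
and both classes are functorially finite.
\end{prop}

By \cite{Sm}, each of the four classes attached to a rigid weight is therefore of the form $\Fac X$ or $\Sub X$ for a single module $X$. The next lemma is standard, compare \cite{As1,As2}. We include the proof for the form we need.

\begin{lem}\label{top}
Let $\theta$ be rigid, and let $\cS$ be its set of stable modules.
\begin{itemize}
\item[(1)] The dimension vectors of the members of $\cS$ are linearly independent.
\item[(2)] The torsion class $\oT_\theta$ is generated by $\cS$ together with the bricks $S\notin\cS$ for which some $\omega\in\Omega(\cS\cup\{S\})$ satisfies $\oT_\omega=\oT_\theta$.
\end{itemize}
\end{lem}

\begin{proof}
Let $U$ represent $\theta$. Let $V=V_1\oplus\dots\oplus V_n$ be its Bongartz completion, so that $\Fac H^0V=\oT_\theta$ \cite{AIR}. The heart $\cH$ of the t-structure given by $V$ is equivalent to $\mod\End(V)$ and has the torsion pair $(\cF_\theta[1],\oT_\theta)$ \cite{HKM}. Its simple objects $L_1,\dots,L_n$ satisfy $\dim\Hom(V_i,L_j)=\delta_{ij}$, and each is a module or a shifted module. Every non-zero object of $\oT_\theta$ has a simple subobject in $\cH$, which is a module. So the $L_j$ that are modules generate $\oT_\theta$.

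Let $J$ be a set of indices such that $L_j$ is a module for all $j\in J$, and put $\omega_J=\sum_{i\notin J}[V_i]$. Then $\oT_\theta\subseteq\oT_{\omega_J}$. If $Y\in\oT_{\omega_J}\cap\cF_\theta$, all composition factors of $Y[1]\in\cH$ have indices in $J$. Then $Y[1]$ is a module, so $Y=0$. Hence $\oT_{\omega_J}=\oT_\theta$. It follows that $\cW_{\omega_J}$ is the Serre subcategory of $\cH$ generated by the $L_j$ with $j\in J$. These $L_j$ are therefore the $\omega_J$-stable modules.

Let $J_0$ index the $V_j$ that are not summands of $U$. If $j\in J_0$ and $L_j=Y[1]$ with $Y\in\cF_\theta$, then $\Hom(U,Y[1])=0$. This gives $Y\in\oT_\theta$, which is impossible. So $J_0$ is a set of the above kind, and $\cS=\{L_j\mid j\in J_0\}$ by Proposition \ref{known}. This proves (1). For (2), take $J=J_0\cup\{j\}$ for each remaining module $L_j$.
\end{proof}

\begin{lem}\label{move}
Let $\theta\in\Omega(\Sigma)$ be rigid, let $u$ be a weight, and let $\varepsilon>0$ be rational and sufficiently small.
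\begin{itemize}
\item[(1)] We have $\cT_\theta\subseteq\cT_{\theta\pm\varepsilon u}$ and $\cF_\theta\subseteq\cF_{\theta\pm\varepsilon u}$.
\item[(2)] Suppose that $u\geq0$ on $\Sigma$, and put $\cS=\{S\in\Sigma\mid u(S)=0\}$. Then $\theta\pm\varepsilon u\in\Omega(\cS)$, and
\[
\oT_{\theta+\varepsilon u}=\oT_\theta,\qquad \cT_{\theta-\varepsilon u}=\cT_\theta .
\]
\item[(3)] Every subset $\cS\subseteq\Sigma$ arises from some $u$ as in (2).
\end{itemize}
\end{lem}

\begin{proof}
For a fixed module $X$, the conditions $X\in\cT_\theta$ and $X\in\cF_\theta$ are each given by finitely many strict linear inequalities in $\theta$. Apply this to a generator of $\cT_\theta$ and a cogenerator of $\cF_\theta$ to get (1).

By (1) we have $\cW_{\theta\pm\varepsilon u}\subseteq\cW_\theta$, and the members of $\cS$ remain stable. An object of $\cW_\theta$ on which $u$ vanishes is filtered by $\cS$. Hence $\theta\pm\varepsilon u\in\Omega(\cS)$. Again by (1), the set $\Sigma$ lies in $\oT_{\theta+\varepsilon u}$ and in $\oF_{\theta-\varepsilon u}$. Together with (1) this gives the two equalities. Part (3) follows from Lemma \ref{top} (1).
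\end{proof}

We now extend stability to endofinite modules.

\begin{df}
A \emph{finite bimodule} is an $A$-$R$-bimodule $M$ of finite length over $R$, for some $k$-algebra $R$. Weights are evaluated on its quotient bimodules by $[P](Y)=\operatorname{length}_R\Hom_A(P,Y)$. We call $M$ \emph{$\theta$-positive} if $\theta(Y)>0$ for every non-zero quotient bimodule $Y$.
\end{df}

Positivity is given by finitely many strict inequalities with integer coefficients. For $R=k$ it means $M\in\cT_\theta$. We write $\Gen X$ for the class of quotients of arbitrary direct sums of copies of $X$.

\begin{lem}\label{pos}
Let $U$ represent $\theta$. Then $\Gen H^0U$ is a torsion class in $\Mod A$. For a finite bimodule $M$ the following are equivalent:
\[
\text{\rm(a) $M$ is $\theta$-positive},\qquad \text{\rm(b) }M\in\Gen H^0U,\qquad \text{\rm(c) }\Hom_A(M,\oF_\theta)=0 .
\]
\end{lem}

\begin{proof}
The functor $\Hom(U,-[1])$ on $\Mod A$ is right exact, preserves direct sums and vanishes on $H^0U$. So it vanishes on $\Gen H^0U$. If $tX$ denotes the trace of $H^0U$ in a module $X$, it follows that $\Hom(U,X/tX)=0$. Thus $\Gen H^0U$ is a torsion class.

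For a quotient bimodule $Y$ of $M$ we have
\[
\theta'(Y)=\operatorname{length}_R\Hom(U,Y)-\operatorname{length}_R\Hom(U,Y[1]),
\]
where $\theta'=[U]$ is a positive multiple of $\theta$. This gives (b)$\Rightarrow$(a). As $tM$ is a subbimodule and $\theta(M/tM)\leq0$, it also gives (a)$\Rightarrow$(b). The implication (b)$\Rightarrow$(c) is clear.

Assume (c). By \cite{AIR} there is a two-term silting complex $V$ with $\Fac H^0V=\cT_\theta$. It satisfies $H^{-1}(\nu V)\in\oF_\theta$, where $\nu$ is the Nakayama functor. The $k$-dual of $\Hom(V,M[1])$ is $\Hom_A(M,H^{-1}(\nu V))=0$. Hence both $\Hom(V,-)$ and $\Hom(V,-[1])$ vanish on $M/tM$. Since $V$ generates the derived category, $M=tM$.
\end{proof}

\section{Chains of walls}

In this section and the next, $A$ is $E$-finite. For $\alpha,\beta\in\Omega(\cS)$ write $\alpha\leq\beta$ if $\cT_\alpha\subseteq\cT_\beta$. By \eqref{perp}, this is equivalent to $\oT_\alpha\subseteq\oT_\beta$, and hence to $\cF_\beta\subseteq\cF_\alpha$. We call $\alpha$ and $\beta$ \emph{equivalent} if $\cT_\alpha=\cT_\beta$.

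\begin{df}
A pair $\alpha\leq\beta$ in $\Omega(\cS)$ is a \emph{cover} if there are a brick $S\notin\cS$ and a weight $\omega\in\Omega(\cS\cup\{S\})$ with $\cT_\alpha=\cT_\omega$ and $\oT_\beta=\oT_\omega$.
\end{df}

For a cover, \eqref{perp} gives $\cT_\alpha=\cT_\beta\cap{}^\perp S$. The aim of this section is to join comparable weights by finitely many covers. The first step is a version of the Euclidean algorithm.

\begin{lem}\label{segment}
Let $\alpha\leq\beta$ in $\Omega(\cS)$. The segment from $\alpha$ to $\beta$ can be cut at finitely many rational points so that $\cT_\theta$ and $\oT_\theta$ are constant on each remaining open interval.
\end{lem}

\begin{proof}
Let $X$ and $Y$ represent $\alpha$ and $\beta$. Since $H^0X\in\oT_\beta$, we have $\Hom(Y,X[1])=0$. We prove the assertion for the cone spanned by $[X]$ and $[Y]$, for any two-term presilting complexes with $\Hom(Y,X[1])=0$. The proof is by induction on $e=\dim\Hom(X,Y[1])$.

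If $e=0$, then $X\oplus Y$ is presilting and Proposition \ref{known} applies. Otherwise choose a non-split triangle $Y\to Z'\to X\to Y[1]$. The long exact sequences give
\begin{equation}\label{euclid}
\begin{gathered}
\Hom(Z',X[1])=0=\Hom(Y,Z'[1]),\\
\dim\Hom(X,Z'[1])<e,\qquad \dim\Hom(Z',Y[1])<e .
\end{gathered}
\end{equation}
Indeed, the last two spaces are quotients of $\Hom(X,Y[1])$ in which the class of the triangle vanishes.

By $E$-finiteness there is a two-term presilting complex $Z$ of class $[Z']=[X]+[Y]$. After adding contractible summands, $Z$ and $Z'$ are points of the same space $\Hom_A(P_1,P_0)$. The orbit of $Z$ under $\operatorname{Aut}P_1\times\operatorname{Aut}P_0$ is dense, because the tangent map of the action has cokernel $\Hom(Z,Z[1])=0$. By upper semicontinuity, \eqref{euclid} also holds for $Z$. Now apply the induction hypothesis to $(X,Z)$ and to $(Z,Y)$.
\end{proof}

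\begin{prop}\label{chain}
If $\alpha\leq\beta$ in $\Omega(\cS)$, then, up to equivalence, $\alpha$ and $\beta$ are joined by a finite increasing chain of covers in $\Omega(\cS)$.
\end{prop}

\begin{proof}
Put $\mathcal{E}=\oT_\beta\cap\oF_\alpha$. Let $\theta$ be a rational interior point of the segment from $\alpha$ to $\beta$. By convexity, $\cT_\alpha\subseteq\cT_\theta$ and $\cF_\beta\subseteq\cF_\theta$, and the members of $\cS$ are $\theta$-stable. In particular $\cW_\theta\subseteq\mathcal{E}$.

Let $S\notin\cS$ be $\theta$-stable. Then $\beta(S)\geq0$. Equality would put $S$ in $\cW_\beta$, so that $S$ would be filtered by $\cS$, contradicting its stability. Hence $\beta(S)>0>\alpha(S)$. So Lemma \ref{move} (2) applies with $u=\beta-\alpha$. It gives weights $\theta^\pm=\theta\pm\varepsilon u$ in $\Omega(\cS)$ with
\[
\theta^-\leq\theta^+,\qquad \cT_{\theta^-}=\cT_\theta,\qquad \oT_{\theta^+}=\oT_\theta .
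\]
Lemma \ref{move} (2) also shows that points of the segment near $\alpha$ or $\beta$ are equivalent to that endpoint. By Lemma \ref{segment}, it suffices to join $\theta^-$ to $\theta^+$ for each of the finitely many cutting points $\theta$.

We use induction on the dimension $r$ of the span of the dimension vectors of $\mathcal{E}$. If $r\leq|\cS|+1$, then $\theta$ has at most one stable module outside $\cS$, by Lemma \ref{top} (1). So $\theta^-$ and $\theta^+$ are equivalent or form a cover.

If $r\geq|\cS|+2$, the weights vanishing on $\mathcal{E}$ form a subspace $L\subseteq H_\cS$ of codimension at least two. By Lemma \ref{move} (2), we may first replace $\alpha$ and $\beta$ by nearby equivalent weights whose images in $H_\cS/L$ are linearly independent. Then no cutting point $\theta$ vanishes on $\mathcal{E}$. The dimension vectors of $\oT_{\theta^+}\cap\oF_{\theta^-}=\cW_\theta$ therefore span a space of dimension less than $r$, and induction applies.
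\end{proof}

\section{Torsion classes via endofinite modules}

The two parts of the following proposition are proved together.

\begin{prop}\label{key}
Let $\alpha\leq\beta$ in $\Omega(\cS)$.
\begin{itemize}
\item[(1)] If $\theta_1,\theta_2\in\Omega(\cS)$ lie between $\alpha$ and $\beta$, then some $\gamma\in\Omega(\cS)$ satisfies $\cT_\gamma=\cT_{\theta_1}\cap\cT_{\theta_2}$.
\item[(2)] Let $M$ be a $\beta$-positive finite bimodule. Then there is $\gamma\in\Omega(\cS)$ such that $M$ is $\gamma$-positive and $\oT_\gamma$ is the smallest torsion class containing $\oT_\alpha$ and all finite dimensional quotient modules of $M$.
\end{itemize}
\end{prop}

\begin{proof}
We use descending induction on $|\cS|$, which is at most $n$, simultaneously for $A$ and $A^{\mathrm{op}}$. The opposite algebra is $E$-finite, since $U\mapsto\Hom_A(U,A)[1]$ preserves two-term presilting complexes. Under $k$-duality, part (2) for $A^{\mathrm{op}}$ and finite dimensional $M$ reads as follows.
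\begin{itemize}
\item[(2$'$)] If $N\in\cF_\alpha$, then some $\gamma\in\Omega(\cS)$ satisfies $\cT_\gamma=\cT_\beta\cap{}^\perp N$.
\end{itemize}
So we may use (2$'$) for all sets of cardinality $|\cS|+1$.

\smallskip
(1) By Proposition \ref{chain}, we can descend from $\beta$ to $\theta_2$ along finitely many covers. We show that $\cT_{\theta_1}\cap\cT_\eta$ has the required form for each weight $\eta$ in this chain. For $\eta=\beta$ take $\gamma=\theta_1$.

Let $\eta'\leq\eta$ be a cover in the chain, given by $S$ and $\omega$. Suppose that $\cT_{\theta_1}\cap\cT_\eta=\cT_\gamma$ with $\gamma\in\Omega(\cS)$. Then $\alpha\leq\gamma\leq\eta$, and we must realize
\[
\cT_{\theta_1}\cap\cT_{\eta'}=\cT_\gamma\cap{}^\perp S .
\]
There is nothing to prove if $\Hom_A(\cT_\gamma,S)=0$. Otherwise, a non-zero map from $\cT_\gamma\subseteq\oT_\omega$ to the $\omega$-stable module $S$ is surjective. So $S\in\cT_\gamma$ and $\gamma(S)>0$. On the other hand, $S\in\oF_\omega=\oF_{\eta'}\subseteq\oF_\alpha$ and $\Hom_A(\cS,S)=0$. Hence $\alpha(S)<0$ by \eqref{perp}.

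Let $\omega'$ be the point of the segment from $\alpha$ to $\gamma$ with $\omega'(S)=0$. By convexity,
\begin{equation}\label{incl}
\cF_\omega=\cF_\eta\subseteq\cF_\gamma\subseteq\cF_{\omega'} .
\end{equation}
The proper submodules of $S$ lie in $\cF_\omega$, so $S$ is $\omega'$-stable. The members of $\cS$ are $\omega'$-stable too. By Lemma \ref{move}, we can move $\omega'$ into $\Omega(\cS\cup\{S\})$ while preserving \eqref{incl}. Then $\omega'\leq\omega$.

Write $\cF_\gamma=\Sub N$, so that $N\in\cF_{\omega'}$. Apply (2$'$) to $\omega'\leq\omega$ and $N$. This yields $\omega''\in\Omega(\cS\cup\{S\})$ with
\[
\cT_{\omega''}=\cT_\omega\cap\oT_\gamma=\oT_\gamma\cap{}^\perp\cS\cap{}^\perp S=\cT_\gamma\cap{}^\perp S .
\]
Finally, choose $u\in H_\cS$ with $u(S)>0$. By Lemma \ref{move} (2), the weight $\omega''-\varepsilon u$ lies in $\Omega(\cS)$ and has torsion class $\cT_{\omega''}$. This proves (1).

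\smallskip
(2) Write $\cT_\alpha=\Fac M_\alpha$ and $\cF_\beta=\Sub N_\beta$. Let $C^\circ$ be the set of all $\theta\in H_\cS$ such that
\[
M\text{ is $\theta$-positive},\quad M_\alpha\in\cT_\theta,\quad N_\beta\in\cF_\theta,\quad \text{all members of $\cS$ are $\theta$-stable}.
\]
This set is defined by finitely many strict rational inequalities, and it contains $\beta$. Every weight in $C^\circ\cap\Omega(\cS)$ lies between $\alpha$ and $\beta$. The corresponding weak inequalities define a rational polyhedral cone $C$. Choose generators $\theta_1,\dots,\theta_m$ of $C$, with $m\geq1$.

We have $\theta_i+\varepsilon\beta\in C^\circ$ for all $\varepsilon>0$. Applying Lemma \ref{move} twice, we find $\theta_i'\in C^\circ\cap\Omega(\cS)$ with $\cF_{\theta_i}\subseteq\cF_{\theta_i'}$. By repeated use of (1), there is $\gamma\in\Omega(\cS)$ with $\cT_\gamma=\bigcap_i\cT_{\theta_i'}$. Then $\alpha\leq\gamma\leq\beta$.

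Each object of $\oF_\gamma$ is filtered by objects of the classes $\oF_{\theta_i'}$. So $M$ is $\gamma$-positive by Lemma \ref{pos}. Moreover $\oT_\gamma\subseteq\oT_{\theta_i'}\subseteq\oT_{\theta_i}$ for all $i$. Taking non-negative linear combinations gives
\begin{equation}\label{lowest}
\oT_\gamma\subseteq\oT_\theta\qquad\text{for all }\theta\in C .
\end{equation}

Let $\cT$ be the torsion class generated by $\oT_\alpha$ and the finite dimensional quotients of $M$. Then $\cS\subseteq\cT\subseteq\oT_\gamma$. Suppose that the last inclusion is strict. By Lemma \ref{top} (2), there are a brick $S\notin\cT$ and a weight $\omega\in\Omega(\cS\cup\{S\})$ with $\oT_\omega=\oT_\gamma$.

The image of a map $M\oplus M_\alpha\to S$ lies in $\cT\subseteq\oT_\omega$. Since $S$ is $\omega$-stable, a non-zero image would equal $S$. Therefore $\Hom_A(M\oplus M_\alpha,S)=0$. There are also no non-zero maps from $M\oplus M_\alpha$ to $\cS$ or to $\cF_\omega=\cF_\gamma$, because these lie in $\oF_\gamma$. Hence $\Hom_A(M\oplus M_\alpha,\oF_\omega)=0$. Lemma \ref{pos} and the inclusion $\cF_\beta\subseteq\cF_\omega$ now give $\omega\in C^\circ$.

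The set $C^\circ$ is open in $H_\cS$. We have $\omega(S)=0$, and $S$ is linearly independent of $\cS$ by Lemma \ref{top} (1). So some $\theta\in C^\circ$ satisfies $\theta(S)<0$. As $S\in\oT_\gamma$, this contradicts \eqref{lowest}.
\end{proof}

\begin{thm}\label{endo}
Let $A$ be $E$-finite and let $M\neq0$ be endofinite.
\begin{itemize}
\item[(1)] There is $\gamma\in\Omega(\emptyset)$, represented by a complex $U$, such that $\Gen H^0U$ is the smallest torsion class of $\Mod A$ containing $M$.
\item[(2)] The module $M$ has a non-zero endomorphism with finite dimensional image.
\end{itemize}
\end{thm}

\begin{proof}
View $M$ as a finite bimodule over $A$ and $\End_A(M)^{\mathrm{op}}$. Apply Proposition \ref{key} (2) with $\cS=\emptyset$, $\alpha=-[A]$ and $\beta=[A]$. We obtain $\gamma$ such that $\cT_\gamma=\Fac H^0U$ is generated, as a torsion class, by the finite dimensional quotients of $M$. By Lemma \ref{pos}, the class $\Gen H^0U$ is a torsion class containing $M$. This proves (1).

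Since $M\neq0$, we have $\Hom_A(\cT_\gamma,M)\neq0$. The modules with no non-zero map to $M$ form a torsion class. Hence some finite dimensional quotient $Q$ of $M$ has a non-zero map to $M$. The composition $M\twoheadrightarrow Q\to M$ proves (2).
\end{proof}

\section{Generic modules and bricks}

We drop the assumption of $E$-finiteness. For a module $X$, let $\cogen X$ be the class of finite dimensional submodules of products of copies of $X$. A point $X\in\Zsp A$ is \emph{$\tau^-$-rigid} if no non-zero map $\tau^-X\to X$ has finite dimensional image. By \cite[Theorem 3.5]{Sch}, this is equivalent to $\Ext^1_A(\cogen X,X)=0$.

We first construct generic $\tau^-$-rigid modules. The construction evaluates a general presentation over a free skew field and relies on the following theorem of Asai and Iyama, see also \cite{Fei}.

\begin{thm}\label{ai}\cite[Theorem 4.3]{AI}
Let $\theta=[P_0]-[P_1]$, where $P_0$ and $P_1$ have no common summand, and let $N\in\mod A$. Then $N\in\oT_\theta$ if and only if $\Hom_A(f,N)$ is surjective for some $l\geq1$ and some $f\colon P_1^l\to P_0^l$. Likewise $N\in\oF_\theta$ if and only if some such map $\Hom_A(f,N)$ is injective.
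\end{thm}

\begin{prop}\label{construct}
If $\theta\in K_0(\proj A)$ is not rigid, then $A$ has a generic $\tau^-$-rigid module.
\end{prop}

\begin{proof}
Write $\theta$ as in Theorem \ref{ai}, and choose a basis $b_1,\dots,b_s$ of $\Hom_A(P_1,P_0)$. Let $\Delta$ be the universal field of fractions of $k\langle x_1,\dots,x_s\rangle$. Define $X$ by the exact sequence
\[
0\longrightarrow X\longrightarrow\nu P_1\otimes_k\Delta\xrightarrow{\ \sum\nu b_j\otimes x_j\ }\nu P_0\otimes_k\Delta ,
\]
where $x_j$ acts by left multiplication. Then $X$ is a finite dimensional right $\Delta$-space, so it is endofinite.

For $N\in\mod A$, applying $\Hom_A(N,-)$ to the last map gives a $\Delta$-linear map $\varphi_N$. Its kernel is $\Hom_A(N,X)$, and its cokernel contains $\Ext^1_A(N,X)$. The entries of the matrix of $\varphi_N$ are linear forms in the $x_j$. Substituting $l\times l$ matrices for the $x_j$ yields precisely the duals of the maps $\Hom_A(f,N)$ in Theorem \ref{ai}.

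The rank of a matrix over $k\langle x_1,\dots,x_s\rangle$, computed over $\Delta$, is its inner rank \cite[Chapter 7]{Cohn}. So it is at least $1/l$ times the rank of any such substitution. By Theorem \ref{ai}, the map $\varphi_N$ is injective for $N\in\oT_\theta$ and surjective for $N\in\oF_\theta$. It follows that $\cogen X\subseteq\cF_\theta$, and that
\begin{equation}\label{dim}
\Ext^1_A(N,X)=0,\qquad \dim_\Delta\Hom_A(N,X)=-\theta(N)\qquad\text{for }N\in\cF_\theta .
\end{equation}

Let $N\in\cF_\theta$, and let $N'$ be the intersection of the kernels of all maps $N\to X$. Then $N/N'\in\cogen X$ and $\Hom_A(N/N',X)=\Hom_A(N,X)$. So \eqref{dim} gives $\theta(N')=0$, which forces $N'=0$. Hence $\cogen X=\cF_\theta$.

Being endofinite, $X$ is a direct sum of copies of finitely many indecomposable endofinite modules $X_1,\dots,X_t$ \cite{CB}. Each $X_i$ is $\tau^-$-rigid by \eqref{dim}. Suppose that all of them are finite dimensional. Then $\cF_\theta=\Sub(X_1\oplus\dots\oplus X_t)$, so $\oT_\theta$ is functorially finite by \cite{Sm}. But a weight with functorially finite $\oT_\theta$ is rigid \cite[Theorem 3.1]{As3}. Therefore some $X_i$ is generic.
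\end{proof}

Next we study limits of bricks. For a finite dimensional brick $B$, let $\cT(B)$ be the torsion class it generates. Every non-zero map from an object of $\cT(B)$ to $B$ is surjective. Indeed, its image receives a non-zero map from $B$, and the resulting endomorphism of $B$ is invertible.

\begin{prop}\label{limit}
Let $A$ be $E$-finite. Then the closure in $\Zsp A$ of the set of finite dimensional bricks contains no generic module.
\end{prop}

\begin{proof}
Let $B$ and $B'$ be finite dimensional bricks whose quotients have the same set of dimension vectors. By Theorem \ref{endo} (1), we have $\cT(B)=\cT_\gamma$ for some weight $\gamma$, and so $B'\in\cT(B)$. By symmetry $\cT(B)=\cT(B')$. This gives surjections between $B$ and $B'$ in both directions, so $B\cong B'$. Thus there are only finitely many bricks of each dimension.

Suppose that a generic module $G$ lies in the closure, and let $N\in\mod A$. Finite dimensional points of $\Zsp A$ are closed. So $G$ lies in the closure of the set of finite dimensional bricks $B$ with $\dim B>\dim N$. For such $B$, let $L$ be the largest submodule of $N$ in $\cT(B)$. No map $L\to B$ is surjective, hence
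\begin{equation}\label{split}
\Hom_A(L,B)=0=\Hom_A(B,N/L).
\end{equation}

Every object of a torsion class is filtered by bricks in that class. To see this, use the image and cokernel of a non-zero non-invertible endomorphism and induction on dimension. So $L$ depends only on which bricks of dimension at most $\dim N$ lie in $\cT(B)$. In particular, only finitely many $L$ occur.

For fixed $L$, condition \eqref{split} is the vanishing of the finitely presented functors $\Hom_A(L,-)$ and $\Hom_k(N/L,k)\otimes_A-$. It therefore defines a closed subset of $\Zsp A$. So $G$ satisfies \eqref{split} for some $L$, and every composition $G\to N\to G$ is zero. As $N$ was arbitrary, this contradicts Theorem \ref{endo} (2).
\end{proof}

\begin{thm}\label{main}
For a finite dimensional algebra $A$ over an algebraically closed field, conditions {\rm(1)--(5)} of Theorem A are equivalent.
\end{thm}

\begin{proof}
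(1)$\Rightarrow$(4) The space $\Zsp A$ is compact and its finite dimensional points are isolated. So the closure of an infinite set of bricks of dimension $d$ contains an infinite dimensional point. The points of endolength at most $d$ form a closed set \cite[Corollary 9.4]{Her}, so this point is generic.

(4)$\Rightarrow$(5) This is Proposition \ref{limit}.

(5)$\Rightarrow$(3) This is Proposition \ref{construct}.

(3)$\Rightarrow$(2) By \cite[Lemma 5.2]{Sch}, the socle of a generic $\tau^-$-rigid module over its endomorphism ring is a generic brick.

(2)$\Rightarrow$(5) Every non-zero endomorphism of a generic brick is invertible, and so has infinite dimensional image. By Theorem \ref{endo} (2), the algebra is not $E$-finite.

(5)$\Rightarrow$(1) By \cite[Theorem A]{MP2}, an algebra that is not $E$-finite has infinitely many stable bricks of one dimension vector, for a suitable integral weight.
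\end{proof}

The Krull-Gabriel dimension of a closed set $Z\subseteq\Zsp A$ is that of the category of finitely presented functors on $\mod A$, modulo the functors vanishing on $Z$. See \cite{Prest}.

\begin{coro}\label{kg}
Let $Z\subseteq\Zsp A$ be the closure of an infinite set of finite dimensional bricks. If the Krull-Gabriel dimension of $Z$ is defined, then $A$ has a generic brick and infinitely many bricks of one dimension.
\end{coro}

\begin{proof}
The infinite dimensional points of $Z$ form a non-empty closed set $Z'$, whose Krull-Gabriel dimension is again defined. The functor $\Hom_A(A,-)$ generates the whole functor category as a Serre subcategory, and it enters the Krull-Gabriel filtration for $Z'$ at a non-limit stage. So the last non-zero quotient in this filtration is a length category. The corresponding non-empty closed subset of $Z'$ consists of endofinite modules. Hence condition (4) of Theorem A holds.
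\end{proof}

The last example shows why (2)$\Rightarrow$(1) cannot be proved by specializing the given generic brick.

\begin{exa}\label{weyl}
Let $k$ have characteristic zero. Let $A$ be given by arrows $x,y,z\colon1\to2$ and $x',y',z'\colon2\to3$, with the relations
\[
x'z=z'x,\qquad y'z=z'y,\qquad x'y-y'x=z'z .
\]
Representations in which $z$ and $z'$ are invertible are the same as modules over the Weyl algebra $k\langle p,q\rangle/(pq-qp-1)$, with $p=z^{-1}x$ and $q=z^{-1}y$. The skew field of fractions of the Weyl algebra gives a generic brick $G$ over $A$, whose endomorphism ring is that skew field. Taking traces shows that no non-zero finite dimensional representation has both $z$ and $z'$ invertible. So $G$ is not the generic fibre of a family of finite dimensional modules. The infinite families of bricks of $A$ lie elsewhere, for instance on the Kronecker subquivers.
\end{exa}

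\end{document}
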